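# A short proof of Nevai's condition for measures with unbounded support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świderski proved that a determinate measure on the real line satisfies Nevai's condition locally uniformly wherever it has a positive continuous density. His proof rests on sine-kernel universality, and through it on de Branges' inverse spectral theory. We give a one-page proof from the reproducing property and the $L^2$ bound for the Hilbert transform. It needs only upper and lower bounds on the density, and it gives an explicit rate. An independent final section removes the finite exceptional set from his application to unbounded Jacobi parameters.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ with infinite support and finite moments. Let $p_0,p_1,\dots$ be its orthonormal polynomials. The kernel $K_n(x,y)=\sum_{j<n}p_j(x)p_j(y)$ has the reproducing property
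$$
\int K_n(x,y)\,Q(y)\,d\mu(y)=Q(x)\qquad(\deg Q<n).
$$
In particular,
$$
d\omega_n^x(y)=\frac{K_n(x,y)^2}{K_n(x,x)}\,d\mu(y)
$$
is a probability measure. *Nevai's condition* holds at $x$ if $\int f\,d\omega_n^x\to f(x)$ for every bounded continuous $f$ on $\mathbb R$. It holds *uniformly on $S$* if, for each such $f$, the convergence is uniform in $x\in S$. The measure $\mu$ is *determinate* if no other measure has the same moments.

**Theorem 1** (Świderski [1, Theorems 2.4 and 2.3]).

(a) *Let $\mu$ be determinate, and absolutely continuous with a positive continuous density on an open set $U$. Then Nevai's condition holds uniformly on every compact subset of $U$.*

(b) *Suppose the polynomials are dense in $L^2(\mu)$, as they are when $\mu$ is determinate. Then Nevai's condition holds at every atom of $\mu$.*

The difficulty lies in (a). Combined with earlier spectral results, Theorem 1 gives the results of [1] on unbounded Jacobi parameters; see Section 3.

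### Previous results

Nevai [2] introduced the condition and proved it for Jacobi parameters $a_n\to\frac12$, $b_n\to0$. Nevai, Totik and Zhang [3] obtained uniformity up to the endpoints. Breuer, Last and Simon [4] extended this to the Nevai class of a finite gap set, and gave measures for which the condition fails on the support. Lubinsky [5] proved convergence in measure, on the set where the density is positive, for every compactly supported $\mu$.

The only proof I know of (a) in full generality is that of [1]. It has two parts.

1. By the theorem of Eichinger, Lukić and Simanek [6], the rescaled kernels converge to the sine kernel, locally uniformly on $U$. That theorem is proved by passing to canonical systems and using de Branges' homeomorphism between Hamiltonians and Herglotz functions.
2. By an argument of Breuer and Duits [7], this convergence implies Nevai's condition, because the square of the sine kernel has integral one.

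The later approach to universality by Eichinger, Lukić and Woracek [8] also rests on de Branges' theory.

### What is new

We replace both parts by a direct proof of the following inequality.

**Theorem 2.** *Let $x\in\mathbb R$ and $\eta>0$. Suppose that $\mu$ is absolutely continuous on $[x-2\eta,x+2\eta]$, with a density satisfying $0<c\le w\le C$ a.e. there. Put $A=\pi^2C+2/\eta$. Whenever $\eta K_n(x,x)>1$,*
$$
\omega_n^x\big(\{y:|y-x|>\eta\}\big)^2\le\frac{1+A/4}{c\,\log\big(\eta K_n(x,x)\big)}.
$$

Section 2 proves Theorems 1 and 2 completely. It uses no scaling limit, no complex analysis and no recurrence relation. It takes two textbook facts as given.

**(F1)** The Hilbert transform $Hg(y)=\mathrm{p.v.}\int\frac{g(t)}{y-t}\,dt$ satisfies $\|Hg\|_{L^2(\mathbb R)}=\pi\|g\|_{L^2(\mathbb R)}$. This follows from Plancherel's theorem.

**(F2)** If $\mu$ is determinate and $\mu(\{x\})=0$, then $K_n(x,x)\to\infty$ [9, Corollary 2.6].

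Fact (F2) is also used in [1], and it is the only place where determinacy enters the proof of (a). Testing orthogonality against a difference quotient, as we do below, is the classical device behind functions of the second kind. The use of (F1) for orthogonal expansions is familiar from Pollard's work on mean convergence [10].

## 2. The proof

### Proof of Theorem 2

Translate so that $x=0$, and write
$$
N=K_n(0,0),\qquad u(y)=\frac{K_n(0,y)}{\sqrt N},\qquad d\omega=u^2\,d\mu,\qquad T=\omega(\{|y|>\eta\}).
$$
Thus $\omega=\omega_n^0$ and $\|u\|_{L^2(\mu)}=1$.

**Step 1: one test polynomial.** For $0<r\le\eta$, let
$$
Q(y)=\int_{-r}^{r}\frac{y\,u(y)-t\,u(t)}{y-t}\,dt .
$$
This is a polynomial of degree less than $n$, and $Q(0)=\int_{-r}^r u(t)\,dt$. For $y\ne\pm r$, and hence $\mu$-a.e., splitting the numerator gives $Q=Lu-Hg$, where
$$
L(y)=y\log\left|\frac{y+r}{y-r}\right|,\qquad g(t)=t\,u(t)\,\mathbf 1_{[-r,r]}(t).
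$$

On $[-2\eta,2\eta]$ we have $d\mu\le C\,dy$, so (F1) bounds $Hg$ there. For $|y|>2\eta$, Cauchy–Schwarz gives
$$
|Hg(y)|^2\le\eta^{-2}\|g\|_{L^1(\mathbb R)}^2\le(2/\eta)\|g\|_{L^2(\mathbb R)}^2 .
$$
Adding the two contributions and using $w\ge c$, we get
$$
\|Hg\|_{L^2(\mu)}^2\le A\,\|g\|_{L^2(\mathbb R)}^2\le\frac Ac\int_{-r}^r t^2\,d\omega(t). \tag{1}
$$
The reproducing property $\int uQ\,d\mu=Q(0)/\sqrt N$ now reads
$$
\int L\,d\omega=\frac1{\sqrt N}\int_{-r}^r u(t)\,dt+\int u\,Hg\,d\mu . \tag{2}
$$

**Step 2: estimate both sides.** The function $L$ is even and nonnegative. For $y>r$ we have $L(y)=2y\operatorname{artanh}(r/y)\ge2r$. So the left side of (2) is at least $2rT$.

Apply Cauchy–Schwarz to each term on the right, using $\int_{-r}^r u^2\,dt\le1/c$ and (1). This gives
$$
2rT\le\Big(\frac{2r}{cN}\Big)^{1/2}+\Big(\frac Ac\int_{-r}^r t^2\,d\omega(t)\Big)^{1/2}.
$$
Since $(a+b)^2\le2a^2+2b^2$, it follows that
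$$
c\,T^2\le\frac1{rN}+\frac{A}{2r^2}\int_{-r}^r t^2\,d\omega(t). \tag{3}
$$

**Step 3: average over $r$.** Integrate (3) against $dr/r$ over $[1/N,\eta]$. We have
$$
\int_{1/N}^\infty\frac{dr}{Nr^2}=1,\qquad\int_{|t|}^\infty\frac{t^2}{r^3}\,dr=\frac12\quad(t\ne0).
$$
Since $\omega$ is a probability measure, Tonelli's theorem gives
$$
c\,T^2\log(\eta N)\le1+\frac A4 . \qquad\blacksquare
$$

### Proof of Theorem 1

(a) Let $S\subset U$ be compact. By (F2), the continuous functions $1/K_n(x,x)$ decrease to $0$ on $S$. By Dini's theorem they do so uniformly.

For small $\eta>0$, the set $S+[-2\eta,2\eta]$ is a compact subset of $U$, so the density lies between two positive constants on it. For bounded continuous $f$,
$$
\Big|\int f\,d\omega_n^x-f(x)\Big|\le\sup_{|y-x|\le\eta}|f(y)-f(x)|+2\|f\|_\infty\,\omega_n^x(\{|y-x|>\eta\}).
$$
By Theorem 2, the last term tends to $0$ as $n\to\infty$, uniformly on $S$. The first term on the right tends to $0$ as $\eta\to0$, uniformly on $S$.

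(b) Let $a=\mu(\{x\})>0$. Parseval's identity for $\mathbf 1_{\{x\}}$ says that $a=a^2\sum_jp_j(x)^2$. Hence $\omega_n^x(\{x\})=aK_n(x,x)\to1$. $\blacksquare$

Continuity of the density served only to give the two local bounds. So (a) holds for every density that is locally bounded above and away from zero on $U$.

## 3. Unbounded Jacobi parameters

Consider the following property of a measure $\mu$.

**(S)** The measure $\mu$ is determinate, and $\mathbb R$ is the disjoint union of two open sets $\Lambda_-,\Lambda_+$ and the finite set $X=\partial\Lambda_-$. On $\Lambda_-$, $\mu$ is absolutely continuous with a positive continuous density. The support of $\mu$ has no accumulation point in $\Lambda_+$.

**Corollary 3.** *Under* (S), *Nevai's condition holds uniformly on compact subsets of $\operatorname{supp}\mu\setminus X$.*

*Proof.* Such a set is the union of a compact subset of $\Lambda_-$ and finitely many atoms. Apply Theorem 1. $\blacksquare$

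The classes of Jacobi parameters in [1, Section 4] were already known to satisfy (S), under the hypotheses listed there. This is earlier work of Świderski and of Świderski and Trojan, quoted case by case in that section. In each case $\Lambda_-=\{h<0\}$, $\Lambda_+=\{h>0\}$ and $X=\{h=0\}$ for an explicit polynomial $h$.

| Class | Section of [1] | $h$ |
|---|---|---|
| Periodic modulation, case I | 4.1.1 | a negative constant |
| Periodic modulation, case II(a) | 4.1.2 | degree 2, negative leading coefficient |
| Periodic modulation, case II(b) | 4.1.3 | nonzero, degree at most 1 |
| Periodic modulation, case III | 4.1.4 | a positive constant |
| $N$-periodic blend | 4.2 | degree $2N$ |

Property (S) is all that [1] uses about these classes to obtain Nevai's condition. Corollary 3 therefore recovers its conclusions with the same hypotheses and the same exceptional sets.

## 4. A complement: removing the exceptional set

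Nothing above depends on this section. Here we use some classical function theory to prove a stronger statement. Let $w$ be the density of the absolutely continuous part of $\mu$, and let $E=\{w>0\}$. The singular part is arbitrary.

**Theorem 4.** *Let $\mu$ be determinate, and suppose that*
$$
\int_{E\cap[x-1,x+1]}\frac{dt}{|t-x|}=\infty. \tag{4}
$$
*Then $\omega_n^{x_n}\to\delta_x$ weakly for every real sequence $x_n\to x$.*

**Corollary 5.** *A determinate measure satisfies Nevai's condition uniformly on every interval $[a,b]$, $a<b$, on which $w>0$ a.e. Under* (S), *the condition holds uniformly on every compact subset of $\operatorname{supp}\mu$.*

*Proof.* By compactness, it suffices to show that $\omega_n^{x_n}\to\delta_x$ whenever $x_n\to x$ within the set in question. Condition (4) holds at every point of $[a,b]$. Under (S) it holds at every point of $\overline{\Lambda_-}$, because $\Lambda_-$ is a finite union of open intervals. Every other point of the support is isolated. There $x_n=x$ eventually, and Theorem 1(b) applies. $\blacksquare$

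The proof of Theorem 4 combines known ideas. Step 2 is a simple case of the value distribution argument of Breimesser and Pearson [11], which underlies Remling's theorem on reflectionless limits [12]. Condition (4) and the computation in Step 3 come from Poltoratski and Remling [13, Theorem 1.2 and its proof]. For bounded Jacobi matrices, Nevai's condition was linked to the absence of eigenvalues of right limits in [4, Section 8].

We use two standard tools.

**Exponential representation** (see [13, Section 2]). Let $F$ be a Herglotz function, that is, an analytic map $\mathbb C_+\to\mathbb C_+$. It has finite nonzero boundary values $F(t)$ a.e. With $\arg F(t)\in[0,\pi]$,
$$
\log F(z)=\log|F(i)|+\frac1\pi\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\arg F(t)\,dt. \tag{5}
$$
Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Hence, if Herglotz functions $F_n$ converge pointwise to $F$, then $\arg F_n\to\arg F$ weak-$*$ in $L^\infty(\mathbb R)$.

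**Gauss quadrature** (see [14]). For $n\ge2$ and real $\xi$, the polynomial $(y-\xi)K_n(\xi,y)$ has real simple zeros. They carry a probability measure whose moments agree with those of $\mu$ at least up to order $2n-3$.

### Proof of Theorem 4

Put $k(y)=K_n(x_n,y)$ and $P(y)=(y-x_n)k(y)$. Let $\mu_n$ be the quadrature measure on the zeros of $P$, and define
$$
m(z)=\int\frac{d\mu(y)}{y-z},\qquad m_n(z)=\int\frac{d\mu_n(y)}{y-z},\qquad h_n(z)=\int\frac{y-x_n}{y-z}\,d\omega_n^{x_n}(y).
$$
By determinacy and the method of moments, $\mu_n\to\mu$ weakly, so $m_n\to m$ on $\mathbb C_+$. For a.e. real $t$, the number $m_n(t)$ is real and $\operatorname{Im}m(t)=\pi w(t)$.

**Step 1: an identity.** The function $G_n(z)=(z-x_n)h_n(z)$ is Herglotz, since
$$
\operatorname{Im}G_n(z)=\operatorname{Im}z\int\frac{(y-x_n)^2}{|y-z|^2}\,d\omega_n^{x_n}(y)>0.
$$
By the reproducing property, $P$ is orthogonal to $(k(y)-k(z))/(y-z)$. The quadrature is exact for $(P(y)-P(z))/(y-z)$. These two facts give, in turn,
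$$
k(x_n)\,h_n(z)=k(z)\int\frac{P(y)}{y-z}\,d\mu(y)=k(z)P(z)\big(m(z)-m_n(z)\big).
$$
Thus $G_n=P^2(m-m_n)/k(x_n)$, and for a.e. $t$,
$$
\theta_n(t):=\arg G_n(t)=\arg\big(m(t)-m_n(t)\big).
$$

**Step 2: $\theta_n\to\pi/2$ weak-$*$ in $L^\infty(E)$.** Fix $0<\varepsilon<1$. Suppose first that $B\subset E$ is a bounded Borel set on which $|m(t)-\zeta|<(\sin\varepsilon)\operatorname{Im}\zeta$, for some fixed $\zeta\in\mathbb C_+$.

For real $s$ we have $|\zeta-s|\ge\operatorname{Im}\zeta$ and $\arg(\zeta-s)=\pi-\arg(s-\bar\zeta)$. Hence, a.e. on $B$,
$$
\big|\theta_n-\pi+\arg(m_n-\bar\zeta)\big|\le\varepsilon,\qquad\big|\arg(m-\bar\zeta)-\tfrac\pi2\big|\le\varepsilon .
$$
The Herglotz functions $m_n-\bar\zeta$ converge to $m-\bar\zeta$, so their arguments converge weak-$*$. Therefore
$$
\limsup_{n\to\infty}\Big|\int_B\big(\theta_n-\tfrac\pi2\big)\,dt\Big|\le2\varepsilon|B|.
$$

Countably many of the disks $\{v:|v-\zeta|<(\sin\varepsilon)\operatorname{Im}\zeta\}$ cover $\mathbb C_+$. So every bounded Borel subset of $E$ is, up to a null set, a countable disjoint union of sets like $B$. By dominated convergence, the last inequality holds for all such subsets. Let $\varepsilon\to0$. Since $0\le\theta_n\le\pi$, the claim follows.

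**Step 3: conclusion.** Apply (5) to $G_n$ and to $z-x_n$, and subtract. For $0<s<1$ this gives
$$
\log\frac{|h_n(x_n+is)|}{|h_n(x_n+i)|}=\frac1\pi\int\big(\theta_n(x_n+t)-\pi\mathbf 1_{t<0}\big)\Big(\frac t{t^2+s^2}-\frac t{t^2+1}\Big)dt .
$$
The integrand is nonnegative, and $|h_n(x_n+is)|\le1$ by the definition of $h_n$. Letting $s\downarrow0$, Fatou's lemma gives
$$
-\log|h_n(x_n+i)|\ge\frac1\pi\int\frac{|\theta_n(t)-\pi\mathbf 1_{t<x_n}|}{|t-x_n|\,(1+(t-x_n)^2)}\,dt .
$$

Restrict the integral to $E_\delta=E\cap\{\delta<|t-x|<1\}$. For large $n$, the numerator there equals $\theta_n$ to the right of $x$ and $\pi-\theta_n$ to the left. The reciprocal of the denominator converges uniformly. By Step 2,
$$
\liminf_{n\to\infty}\big(-\log|h_n(x_n+i)|\big)\ge\frac14\int_{E_\delta}\frac{dt}{|t-x|}.
$$
Letting $\delta\downarrow0$ and using (4), we obtain $h_n(x_n+i)\to0$. Taking real parts,
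$$
\int\frac{(y-x_n)^2}{1+(y-x_n)^2}\,d\omega_n^{x_n}(y)\to0 .
$$
Since $x_n\to x$, this implies $\omega_n^{x_n}\to\delta_x$ weakly. $\blacksquare$
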